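\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bng}{B_n\Gamma}
\newcommand{\UC}{U\mathcal{C}}
\newcommand{\ucng}{\UC^n\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Van Kampen's theorem and tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The braid group of a finite tree $\Gamma$ on $n$ strands records the motions
of $n$ indistinguishable points of $\Gamma$ that never collide. Farley and
Sabalka used discrete Morse theory to find an explicit presentation of this
group in which every relator is a commutator.

We obtain the same presentation by induction, cutting the tree at the branch
point nearest to its root. The inductive step is one application of van
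Kampen's theorem, followed by the removal of duplicate generators and
relators. No cell structure or Morse theory is needed. A closed formula for
Farley and Sabalka's rewriting process then shows that the relators are their
reduced boundary words.

\medskip
\noindent\textbf{AMS Classification}\quad 20F36, 20F65; 55R80, 57M05

\noindent\textbf{Keywords}\quad Tree braid groups, configuration spaces, van
Kampen's theorem
\end{abstract}


\section{Introduction}

Fix a finite tree $\Gamma$ and an integer $n\geq 0$. A \emph{configuration}
is a set of $n$ points of $\Gamma$, called its \emph{strands}. The
configurations form the \emph{unlabelled configuration space} $\ucng$, and
the \emph{tree braid group} is $\bng=\pi_1(\ucng)$.

In \cite[Theorem 5.3]{FS1}, Farley and Sabalka give a presentation of $\bng$
for every $\Gamma$ and $n$. They replace $\ucng$ by the cube complex of Abrams
\cite{A}, construct a discrete gradient vector field on it in the sense of
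Forman \cite{Fo}, and classify its cells in all dimensions. The generators are
the critical $1$-cells. The relators come from the boundaries of the critical
$2$-cells by a rewriting process, and a calculation in eight cases shows that
they are explicit commutators. In \cite{FS2} the same authors extend the
method to all graphs, organizing the calculation by means of words called
costs.

Graph braid groups have also been studied by cutting the graph. Abrams
\cite{A} and Berlyne \cite{Be} split them as graphs of groups, and Kurlin
\cite{K} and An and Park \cite{AP} give procedures which build a presentation
one piece at a time. An and Oh \cite{AO} describe the effect of attaching an
edge by HNN extensions over products of smaller braid groups. The work closest
to ours is that of Connolly and Doig \cite{CD}, on trees whose branch points
all lie on one arc. They split off the star nearest to the root, apply van
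Kampen's theorem, and argue by induction, using presentations that are
compatible with adding a strand at the root. We borrow this plan. As far as we
know, the presentation of \cite{FS1} for an arbitrary tree has not previously
been derived by such methods.

We cut at the lowest branch point itself. (In homology, this cut is the vertex
explosion of An, Drummond-Cole and Knudsen \cite{ADK}.) The result is a graph
of groups over a grid, whose vertices are the vectors $a$ counting the strands
in each branch. Every generator or relator coming from the branches occurs in
many vertex groups. The main observation is that it occurs precisely at the
vectors $a\geq\mu$, for a single least vector $\mu$, and that all of its
copies are conjugate. If we keep only the copy at $\mu$, then what remains is
Farley and Sabalka's presentation, letter for letter.

The only result we quote is van Kampen's theorem. Section 2 states it and lists
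the generators and relators. Section 3 makes the cut, and Section 4 proves the
presentation. The theorem in \cite{FS1} also names the generators as critical
cells and the relators as reduced boundary words. Section 5 checks these two
identifications from the definitions, so that the whole of that theorem is
recovered. The presentation itself does not depend on Section 5.


\section{Preliminary material}

\subsection{Rooted trees}

Embed $\Gamma$ in the plane and choose a vertex $\ast$ of degree $1$, which we
picture at the bottom. A point $y\neq x$ is \emph{above} $x$ if $x$ lies on
the arc $[\ast,y]$. The highest point of $[\ast,x]\cap[\ast,y]$ is written
$x\wedge y$. The components of the set of points above a vertex $X$ are the
\emph{directions} from $X$. They are numbered $1,2,\ldots$ clockwise, starting
from the edge that leads down.

A vertex is \emph{essential} if its degree is at least $3$. The $i$th
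\emph{leg} of an essential vertex $X$ is the open arc from $X$ to the first
vertex of degree other than $2$ in direction $i$. The \emph{stem} of $\Gamma$
is the half-open arc $[\ast,X)$, where $X$ is the lowest essential vertex. If
there is no essential vertex, the stem is $\Gamma$.

The configurations in an interval, listed in increasing order, form a convex
set. As in \cite{CD}, we may therefore use the set of all configurations in
the stem as the basepoint of $\ucng$. Any configuration can be moved into the
stem one strand at a time, so $\ucng$ is path connected. Pushing strands a
little way up the stem shows that the inclusion of $\UC^n(\Gamma-\ast)$ in
$\ucng$ is a homotopy equivalence.

\subsection{Grids, generators and relators}\label{sec:words}

Let $X$ be a vertex. We consider vectors $a$ of non-negative integers, with
one entry for each direction from $X$. Write $|a|$ for the sum of the entries
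and $\delta_k$ for the $k$th unit vector, and compare vectors entry by entry.
The \emph{grid} $\Lambda_X$ is the graph whose vertices are the vectors with
$|a|\leq n$, and which has an edge named $X_k[a]$ from $a$ to $a-\delta_k$
whenever $a_k>0$.

For $a\geq\mu$, the \emph{standard path} from $a$ to $\mu$ lowers, at each
step, the first entry that is still too large. The standard paths to $\mu$
form a maximal tree $T_\mu$ in the subgraph spanned by the vectors $a\geq\mu$.

The edges outside $T_0$ are the \emph{generators at $X$}. Thus $X_k[a]$ is a
generator if and only if $a_j>0$ for some $j<k$, which forces $X$ to be
essential. The \emph{weight} of $g=X_k[a]$ is $|g|=|a|$. In a word, an edge of
$T_0$ stands for $1$. Let $w_X(a,\mu)$ be the word read along the standard
path from $a$ to $\mu$. Then
\begin{equation}\label{eq:trivial}
  w_X(a,m\delta_j)=1 \qquad\text{if $a_i=0$ for all $i>j$,}
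\end{equation}
since this path lies in $T_0$.

Put $[x,y]=xyx^{-1}y^{-1}$. There is one \emph{relator} $R(g,h)$ for each
unordered pair of generators $g=A_k[a]$ and $h=B_l[b]$ with $A\neq B$ and
$|g|+|h|\leq n$. We name the pair so that one of the following holds.
\begin{enumerate}
\item[(1)] The vertex $C=A\wedge B$ is neither $A$ nor $B$, and $A$ and $B$
lie in directions $i<j$ from $C$. Then
\[
  R(g,h)=[\,h,\;w_1gw_1^{-1}\,],\qquad
  w_1=w_C(|g|\delta_i+|h|\delta_j,\;|g|\delta_i).
\]
\item[(2)] The vertex $B$ lies in direction $i$ from $A$. Then, with
$\mu=|h|\delta_i$,
\begin{gather*}
  R(g,h)=[\,w_3^{-1}A_k[a+\mu]\,w_3',\;h^{-1}\,],\\
  w_3=w_A(a+\mu,\mu),\qquad w_3'=w_A(a+\mu-\delta_k,\mu).
\end{gather*}
\end{enumerate}
The \emph{weight} of $r=R(g,h)$ is $|r|=|g|+|h|$. No letter of $r$ has greater
weight, and the word $r$ does not depend on $n$.

These are the words of \cite[Theorem 5.3]{FS1}, where $X_k[a]$ is written
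$X_k[a]+(n-|a|)\ast$. Indeed, spelling out the standard paths gives
\[
  w_1=\prod_{\alpha=0}^{|b|-1}C_j\bigl[|a|\delta_i+(|b|-\alpha)\delta_j\bigr],
  \qquad
  w_3=\prod_{\alpha=0}^{|a|-1}A_\beta\bigl[|b|\delta_i+(a-\alpha)\bigr].
\]
Here $a-\alpha$ is the vector $\alpha$ steps along the standard path from $a$
to $0$, and $\beta$ is the position of its first non-zero entry.

\subsection{Van Kampen's theorem}

Suppose that a path connected space $M$ is the union of open sets $U$ and $V$.
Form a graph with a vertex for each path component of $U$ and of $V$, and an
edge for each path component $E$ of $U\cap V$, joining the two components that
contain $E$. Choose a maximal tree $T$ in this graph and a basepoint in every
component. For each $E$, choose a path $t_E$ which runs within $U$ from a
basepoint of $U$ to the basepoint of $E$, and then within $V$ to a basepoint
of $V$. Its two halves determine homomorphisms $u_E$ and $v_E$ from $\pi_1(E)$
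to the fundamental groups of the two components containing $E$.

\begin{theorem}[van Kampen; see \cite{Br}]\label{thm:vk}
The group $\pi_1(M)$ is the free product of the fundamental groups of the
components of $U$ and $V$ and the free group on the $t_E$, modulo the
relations
\[
  t_E=1\quad(E\in T),\qquad\qquad
  u_E(x)\,t_E=t_E\,v_E(x)\quad(\text{all $E$ and all }x\in\pi_1(E)).
\]
Here loops and paths are joined to the basepoint of $M$ along the paths $t_E$
with $E\in T$.
\end{theorem}

This is the groupoid form of the theorem, written out with respect to $T$. The
maps $u_E$ and $v_E$ need not be injective.


\section{Cutting at the lowest essential vertex}

\subsection{The generators as braids}\label{sec:braids}

Let $X$ be an essential vertex. For a vertex $a$ of $\Lambda_X$, let $P_X(a)$
be the set of configurations with $a_i$ strands in the $i$th leg of $X$, for
each $i$, and all other strands in the stem. This is a product of convex sets,
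and $P_X(0)$ is our basepoint. The edge from $a$ to $a-\delta_k$ describes a
motion from $P_X(a)$ to $P_X(a-\delta_k)$: slide the lowest strand of the
$k$th leg down into the stem. The choices involved form a convex set, so every
loop in $\Lambda_X$ based at $0$ determines an element of $\bng$. The
\emph{braid} $X_k[a]$ is the element obtained by closing up the edge $X_k[a]$
through $T_0$. (Compare the motions in \cite{AM}.)

The following property is immediate from the definition. If a loop as above
avoids $\ast$, and we add a stationary strand below every point that it
visits, then we obtain the braid of the same name in $B_{n+1}\Gamma$.

\subsection{The splitting}

Now let $X$ be the lowest essential vertex, and let $n\geq1$. Let $\Gamma_i$
be the union of $X$ and the $i$th direction from $X$, regarded as a tree with
root $X$. For each vertex $a$ of $\Lambda_X$, put
\[
  G_a=\prod_i B_{a_i}\Gamma_i .
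\]
Let $s_k\colon G_{a-\delta_k}\to G_a$ be the homomorphism which adds a strand
at the bottom of $\Gamma_k$. As we have just seen, $s_k$ sends each generator
to the generator of the same name.

\begin{lemma}[Splitting lemma]\label{lem:split}
The group $\bng$ is the free product of the groups $G_a$ and the free group on
the generators at $X$, modulo the relations
\[
  s_k(x)\,X_k[a]=X_k[a]\,x\qquad(x\in G_{a-\delta_k}),
\]
where $X_k[a]$ runs over all edges of $\Lambda_X$. Each generator at $X$
represents the braid of the same name. So does each generator $g$ of
$\Gamma_i$, when it is taken in $G_{|g|\delta_i}$.
\end{lemma}

\begin{proof}
Let $U=\UC^n(\Gamma-X)$ and $Z=\UC^{n-1}(\Gamma-X)$. The components of $U$ are
\[
  U_a=\UC^{n-|a|}[\ast,X)\times\prod_i\UC^{a_i}(\Gamma_i-X)
  \qquad(|a|\leq n),
\]
and $\pi_1(U_a)=G_a$. In the same way, $Z$ has components $Z_b$ for
$|b|\leq n-1$, and $\pi_1(Z_b)=G_b$.

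Give the edges of $\Gamma$ length $1$, and let $S$ be the open ball of radius
$1$ about $X$. Let $V$ be the set of configurations having a strand $x\in S$
which is strictly closer to $X$ than all the others. Then $U$ and $V$ are open
and cover $\ucng$. The other strands form an arbitrary point $z\in Z$, and $x$
ranges over the open ball about $X$ of radius
$\min\{1,\operatorname{dist}(X,z)\}$. Rescaling this ball gives a
homeomorphism
\[
  V\cong Z\times S,\qquad\text{under which}\qquad U\cap V\cong Z\times(S-X).
\]

Thus $V$ has components $V_b=Z_b\times S$. Each $V_b$ contains one component
$E_{b,0}$ of $U\cap V$ in which $x$ is below $X$, and one component $E_{b,k}$
for each direction $k$ from $X$. The inclusion of any of these in $V_b$
induces the identity of $G_b$. The inclusion $E_{b,0}\subseteq U_b$ adds a
strand to the stem, and also induces the identity. The inclusion
$E_{b,k}\subseteq U_{b+\delta_k}$ induces $s_k$.

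Contracting the edges $E_{b,0}$ turns the graph of Theorem \ref{thm:vk} into
$\Lambda_X$. Let $T$ consist of these edges and those of $T_0$. Take the
basepoint of $U_a$ and the half-paths in $U_a$ inside $P_X(a)$, and let the
half-paths in $V$ move only $x$. Then $t_{E_{b,k}}t_{E_{b,0}}^{-1}$ is the
motion described by the edge $X_k[b+\delta_k]$. The relations for $E_{b,0}$
identify $\pi_1(V_b)$ with $\pi_1(U_b)$, and the other relations become those
of the lemma.

Finally, let $g$ be a generator of $\Gamma_i$. Its copy in $G_{|g|\delta_i}$
is the loop which raises $|g|$ strands into the $i$th leg of $X$, performs $g$
in $\Gamma_i$, and lowers the strands again. The raising and lowering take
place in the stem of the subtree $[\ast,X]\cup\Gamma_i$. Hence this loop and
the braid $g$ of $\Gamma$ both represent the braid $g$ of that subtree, and
they are homotopic.
\end{proof}


\section{Presentations of tree braid groups}

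\begin{theorem}[Farley and Sabalka \cite{FS1}]\label{thm:main}
For every finite planar tree $\Gamma$ with a root of degree $1$, and every
$n$, the group $\bng$ is generated by the braids $X_k[a]$, and the words
$R(g,h)$ of Subsection \ref{sec:words} are a set of defining relators.
\end{theorem}

\begin{proof}
We use induction on the number of essential vertices, for all $n$ at once. If
there are none, or if $n=0$, then $\ucng$ is contractible and there are no
generators. Otherwise let $X$ be the lowest essential vertex, and write $w$
for $w_X$.

For a generator $g$ of $\Gamma_i$, put $\mu(g)=|g|\delta_i$. Let $r$ range
over the words of the following two kinds:
\begin{enumerate}
\item[(a)] the relators of the trees $\Gamma_i$, with $\mu(r)=|r|\delta_i$;
\item[(b)] the commutators $[h,g]$, where $g$ and $h$ are generators of
$\Gamma_i$ and $\Gamma_j$ and $i<j$, with $\mu(r)=\mu(g)+\mu(h)$.
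\end{enumerate}
By induction, the direct product $G_a$ has a presentation consisting of a copy
$g_a$ of each $g$ with $\mu(g)\leq a$ and a copy $r_a$ of each $r$ with
$\mu(r)\leq a$. By the splitting lemma, $\bng$ is generated by the $g_a$ and
the generators at $X$, subject to the relators $r_a$ and the relations
\begin{equation}\label{eq:edge}
  g_a\,X_k[a]=X_k[a]\,g_{a-\delta_k}\qquad(a-\delta_k\geq\mu(g)).
\end{equation}
Applying \eqref{eq:edge} along a standard path gives
\begin{equation}\label{eq:conj}
  g_a=w(a,b)\,g_b\,w(a,b)^{-1}\qquad(a\geq b\geq\mu(g)).
\end{equation}

We first remove the duplicate relators. Every letter $g$ of $r$ has
$\mu(g)\leq\mu(r)$, and the conjugating word in \eqref{eq:conj} does not
depend on $g$. So \eqref{eq:edge} makes $r_a$ conjugate to $r_{\mu(r)}$, and
we may discard $r_a$ for $a\neq\mu(r)$.

Next we remove the duplicate generators. Write $g$ for $g_{\mu(g)}$; by the
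splitting lemma, this is the braid $g$. The relations \eqref{eq:edge} on the
edges of the tree $T_{\mu(g)}$ are equivalent to the equations
$g_a=w(a,\mu(g))\,g\,w(a,\mu(g))^{-1}$. We use them to eliminate every $g_a$
with $a\neq\mu(g)$. This leaves exactly the generators of $\Gamma$, and three
families of relations.

\emph{The relations \eqref{eq:edge} outside the trees.} Let $h$ be a generator
of $\Gamma_i$, and put $\mu=\mu(h)$. Its unused relations lie on the edges
$X_k[a+\mu]$ for which $X_k[a]$ is a generator and $|a|+|h|\leq n$. They now
read
\[
  w_3hw_3^{-1}\,X_k[a+\mu]=X_k[a+\mu]\,w_3'h(w_3')^{-1},
\]
which is the relation $R(X_k[a],h)=1$ of type (2).

\emph{The words $r_{\mu(r)}$ of kind (a).} By \eqref{eq:trivial}, all of the
conjugating words are trivial. We get the relator $r$ of $\Gamma_i$ unchanged.

\emph{The words $r_{\mu(r)}$ of kind (b).} The word conjugating $h$ is trivial
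by \eqref{eq:trivial}, and the word conjugating $g$ is $w_1$. We get the
relator $R(g,h)$ of type (1), with $C=X$.

Given two distinct essential vertices, either one of them is $X$, or they lie
in the same direction from $X$, or they lie in different directions. So the
three families contain each relator of $\Gamma$ exactly once.
\end{proof}

\begin{example}
Let $n=4$, and let $\Gamma$ have four essential vertices, all of degree $3$:
the lowest is $A$, the vertex $B$ lies in direction $2$ from $A$, and $C$ and
$D$ lie in directions $1$ and $2$ from $B$. There are six generators at each
of these vertices. Put $g_X=X_2[(1,1)]$. The branches at $C$ and $D$ have free
braid groups.

When we cut at $B$, the commutator $[g_D,g_C]$ appears at the vector $(2,2)$.
The copy of $g_C$ which we keep is at $(2,0)$, and the standard path between
these vectors reads $w_1=B_2[(2,2)]\,B_2[(2,1)]$. This gives the relator
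$[g_D,w_1g_Cw_1^{-1}]$. Each of the subgraphs $a\geq(2,0)$ and $a\geq(0,2)$
contains one circuit, and these give
\[
  \bigl[B_2[(2,1)]^{-1}B_2[(3,1)],\,g_C^{-1}\bigr]
  \qquad\text{and}\qquad
  \bigl[B_2[(1,3)],\,g_D^{-1}\bigr].
\]
Cutting at $A$ adds $[A_2[(1,3)],g_Y^{-1}]$ for $Y=B,C,D$. These are the six
relations of \cite[Example 5.4]{FS1}.
\end{example}


\section{Critical cells and boundary words}

It remains to put Theorem \ref{thm:main} into the language of \cite{FS1}. We
take only definitions from that paper. As there, $\Gamma$ is now subdivided so
that the stem and every leg have length at least $n-1$.

\subsection{Critical cells}

Order the vertices by declaring $u<v$ if $v$ is above $u$, or if $u$ lies in a
smaller direction from $u\wedge v$ than $v$ does. Each edge $e$ is oriented
from its upper end $\iota(e)$ to its lower end $\tau(e)$, and we call
$\iota(e)$ a \emph{child} of its \emph{parent} $\tau(e)$. For $v\neq\ast$, let
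$e(v)$ be the edge with upper end $v$.

A \emph{cell} is a set $c$ of $n$ pairwise disjoint vertices and closed edges.
It determines a cube in $\ucng$ whose dimension is the number of edges. A
vertex $v\in c$ is \emph{blocked} if $v=\ast$ or if the parent of $v$ lies in
a member of $c$. The vector field $W$ is defined by induction on dimension.
Cells in the image of $W$ are \emph{collapsible}. Any other cell $c$ with an
unblocked vertex is \emph{redundant}, and $W(c)$ is obtained by replacing the
least unblocked vertex $v$ with $e(v)$. The remaining cells are
\emph{critical}.

For an edge $e\in c$, let $c^e$ be the result of replacing $e$ with
$\iota(e)$. This vacates only $\tau(e)$, so:
\begin{equation}\label{eq:unblocked}
\parbox{0.8\textwidth}{the unblocked vertices of $c^e$ are those of $c$,
together with the children of $\tau(e)$ that belong to $c^e$.}
\end{equation}

A generator $X_k[a]$ also names part of a cell: take the first $a_i$ vertices
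in each direction $i$ from $X$, and replace the first vertex $v$ in direction
$k$ with $e(v)$. The lowest $p$ vertices of $\Gamma$ are denoted $p\ast$, and
unions are written as sums.

\begin{lemma}\label{lem:critical}
The critical cells of dimensions $0$, $1$ and $2$ are the cells $n\ast$,
$g+p\ast$ and $g+h+p\ast$, where $g$ and $h$ are generators at distinct
vertices. The collapsible $1$-cells form a maximal tree, and the loop obtained
by closing up $g+p\ast$ through this tree is the braid $g$.
\end{lemma}

\begin{proof}
A critical cell has no unblocked vertex, so let $c$ be a cell of dimension at
most $2$ whose vertices are all blocked. Call an edge $e\in c$ \emph{leftmost}
if $c$ contains no child of $\tau(e)$ smaller than $\iota(e)$. By
\eqref{eq:unblocked}, this means that $\iota(e)$ is the least unblocked vertex
of $c^e$. So $c$ is critical if it has no leftmost edge. Otherwise, choose a
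leftmost edge $e$ with $\iota(e)$ least. If $c^e$ were collapsible, then
\eqref{eq:unblocked} would make its edge $f$ leftmost, with
$\iota(f)<\iota(e)$. Hence $c^e$ is redundant and $c=W(c^e)$. The critical
cells are therefore those with no leftmost edge whose vertices are all stacked
behind $\ast$ or behind an edge. These are the cells listed.

Every $0$-cell except $n\ast$ begins exactly one collapsible $1$-cell, which
lowers a strand. So these $1$-cells form a maximal tree. From the initial end
of $X_k[a]+p\ast$, the path in this tree brings the strands down to the stem
one at a time, emptying the directions from $X$ in increasing order. From the
terminal end it does the same, after first bringing down the strand at $X$.
This is the loop of Subsection \ref{sec:braids}. (If a stack reaches the top
of a leg or of the stem, compress it slightly.)
\end{proof}

\subsection{A formula for reduced forms}

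A word in the oriented $1$-cells may be rewritten by three kinds of move:
cancel an adjacent inverse pair, delete a collapsible $1$-cell, or replace a
redundant $1$-cell $c$ with the path along the other three sides of $W(c)$. A
\emph{reduced form} of the word is a result of such moves to which no further
move applies. By Lemma \ref{lem:critical}, we may regard it as an element of
the free group $F$ on the generators.

Equation \eqref{eq:conj} suggests what this element should be. For a vertex
$Y$ and a vector $a$, let $\varphi_{Y,a}$ be the substitution
\[
  g\longmapsto w_Y(a,|g|\delta_i)\;g\;w_Y(a,|g|\delta_i)^{-1},
\]
defined on the generators $g$ which lie in a direction $i$ from $Y$ and have
$|g|\leq a_i$. By \eqref{eq:trivial}, it is the identity when $a$ has only one
non-zero entry. The conjugating words play the part of the costs in
\cite{FS2}.

For a cell $c$, let $c_Y$ be the vector counting the members of $c$ in each
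direction from $Y$, where an edge is counted at its upper end. If $c$ is a
$1$-cell whose edge leaves $X$ in direction $k$, its \emph{letter} is
$X_k[c_X]$. Define $\rho(c)\in F$ by starting with this letter and applying
$\varphi_{Y,c_Y}$ for each vertex $Y$ below $X$, in descending order. After
the step at $Y$ all weights are at most $|c_Y|$, so the next step is defined.
Extend $\rho$ multiplicatively to words.

\begin{lemma}[Reduced forms lemma]\label{lem:rho}
Every word $\omega$ has exactly one reduced form, namely $\rho(\omega)$.
\end{lemma}

\begin{proof}
Let $c$ be a redundant $1$-cell with edge $e$. Let its least unblocked vertex
$v$ be the $k$th child of $Y$. The move at $c$ is
\[
  c\longrightarrow s\,c'\,(s')^{-1},
\]
where $c'$ is obtained from $W(c)$ by replacing $e(v)$ with $Y$, and $s$ and
$s'$ by replacing $e$ with $\iota(e)$ and $\tau(e)$.

To see that reduced forms exist, we rewrite $c$ in critical cells, by
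induction on the total height of its initial $0$-cell $c^e$. The cells $c'$
and $s'$ begin lower, while $s$ also begins at $c^e$. If $v$ is the least
unblocked vertex of $c^e$, then $s$ is collapsible and we are done. If not,
that vertex is a child of $\tau(e)$, by \eqref{eq:unblocked}. It is then the
least unblocked vertex of $s$, and the previous case applies to $s$.

It now suffices to show that $\rho$ fixes the critical $1$-cells and is
unchanged by the moves. The cell $g+p\ast$ has letter $g$, and all of its
substitutions are the identity. A collapsible $1$-cell has letter $1$: a
lowest vertex in an earlier direction would be a smaller unblocked vertex of
its initial $0$-cell. So we must show that
\begin{equation}\label{eq:square}
  \rho(c)=\rho(s)\,\rho(c')\,\rho(s')^{-1}.
\end{equation}

Put $a=c_Y$. Both $s$ and $s'$ have the letter $t=Y_k[a]$. The cells $c$ and
$c'$ have the same vectors except at $Y$, where $c'_Y=a-\delta_k$. A vertex of
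$c$ in a direction $j<k$ from $Y$ is smaller than $v$, and so is blocked.
Since $Y$ is vacant, it must be stacked behind $e$. Therefore:
\begin{equation}\label{eq:left}
\parbox{0.8\textwidth}{if $j<k$ and $a_j>0$, then $e$ lies in direction $j$
from $Y$, and every vertex of $c$ in that direction is above $\tau(e)$.}
\end{equation}

If $e$ is not above $Y$, then $t=1$ by \eqref{eq:left}, and the vectors at $Y$
play no part in $\rho(c)$ or $\rho(c')$. So \eqref{eq:square} holds.

Suppose that $e$ lies in direction $i$ from $Y$. The computations of $\rho(c)$
and $\rho(c')$ arrive at $Y$ with the same word $u$. Let $g$ be a generator
occurring in $u$, so that $|g|\delta_i\leq a-\delta_k$. The vectors $a$ and
$|g|\delta_i$ agree in every entry $j<k$. For $j\neq i$ both entries vanish,
by \eqref{eq:left}. For $j=i$, \eqref{eq:left} shows that $u$ is just the
letter of $c$ and has weight $a_i$. The standard path from $a$ to
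$|g|\delta_i$ therefore begins with the edge $t$. Hence
\[
  \varphi_{Y,a}(u)=t\,\varphi_{Y,a-\delta_k}(u)\,t^{-1}.
\]
The substitutions below $Y$ are the same for all four cells, and applying them
gives \eqref{eq:square}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{FS1}}]
The group $\bng$ is generated by the critical $1$-cells, and the reduced
boundary words of the critical $2$-cells are defining relators. Up to cyclic
permutation, the reduced boundary word of $g+h+p\ast$ is $R(g,h)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:critical}, only the last sentence
needs proof. Let $g=A_k[a]$ and $h=B_l[b]$, as in Subsection \ref{sec:words}.
Read the boundary from its highest corner, beginning along the edge at $B$,
and apply Lemma \ref{lem:rho}. On each side, every substitution is the
identity except possibly the one at $A\wedge B$.

In case (1), the sides have letters $h,g,h,g$, and each has the vector
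$|g|\delta_i+|h|\delta_j$ at $C$. We obtain
\[
  h\cdot w_1gw_1^{-1}\cdot h^{-1}\cdot w_1g^{-1}w_1^{-1}=R(g,h).
\]
In case (2), the letters are $h,t,h,t$, where $t=A_k[a+\mu]$. The first and
third sides have the vectors $a+\mu$ and $a+\mu-\delta_k$ at $A$. We obtain
\[
  w_3hw_3^{-1}\cdot t\cdot w_3'h^{-1}(w_3')^{-1}\cdot t^{-1},
\]
and moving the initial segment $w_3h$ to the end gives $R(g,h)$, the form in
which the word is recorded in \cite{FS1}.
\end{proof}


\end{document}
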